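\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\MP}{M^{\Phi}}
\newcommand{\ps}{p_{\rm sg}}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,{\rm d}}

\title[Unconditional Well-posedness in Orlicz Spaces]{Sharp Conditions for Unconditional Well-posedness of Nonlinear Heat Equations in Orlicz Spaces}
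\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for $u_t=\Delta u+f(u)$ to be locally well-posed in the Morse--Transue space $\MP(\R^n)$, with uniqueness among all mild solutions that are continuous into $\MP$. The nonlinearity is convex and has arbitrary growth. For $n\le2$ the characterisation holds for every $N$-function $\Phi$. For $n\ge3$ it holds for every regularly or rapidly varying $\Phi$, and for every $\Phi$ when $f$ dominates a power greater than $n/(n-2)$. Sufficiency needs only that $f$ be locally Lipschitz. This sharpens the local theory of Fujishima, Hisa and Laister. When $n\ge 3$ uniqueness can require more than existence, in which case every initial datum has infinitely many mild solutions in the spaces lying between the two thresholds.
\end{abstract}

\maketitle
\tableofcontents

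\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\tag{NHE}\label{nhe}
u_t=\Delta u+f(u),\qquad u(0)=\vp
\end{equation}
on $\R^n$, with $f$ locally Lipschitz, $f(0)=0$ and $\vp$ unbounded. Fujishima, Hisa and Laister \cite{FHL} asked for which Banach spaces $X$ it has a unique solution in $C([0,T),X)$ depending continuously on $\vp\in X$, and whether there is a critical such space. They took for $X$ the Morse--Transue space $\MP$ of an $N$-function $\Phi$. Their Theorem B assumes that, for some $\lambda>0$,
\begin{equation}\label{fhl}
\int_1^\infty x^{-p^*}\ell\big(\lambda\Phi^{-1}(x)\big)\dd x<\infty,
\end{equation}
where $p^*=1+2/n$ and $\ell$ is the Lipschitz modulus of $f$. It gives existence, continuous dependence, and uniqueness among solutions that are bounded for $t>0$. Uniqueness in the whole of $C([0,T),\MP)$ is called \emph{unconditional}. It is obtained in their Theorem C for a class of convex $f$ growing at least like $\exp(u^\rho)$ for some $\rho>0$, under regular variation hypotheses and further conditions on $f$ and $\Phi$.

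Our aim is to find the exact condition for unconditional well-posedness. It turns out to depend on the dimension, and for $n\ge3$ it need not coincide with the condition for existence.

\subsection{Overview of the Main Results}

For $s\ge1$ put
\begin{equation}\label{defH}
H(s)=1+\int_1^s\ell(x)x^{-p^*}\dd x,\qquad \Phi_f(s)=sH(s)^{n/2}.
\end{equation}
Two conditions appear throughout. In each, $K>0$ is some constant:
\begin{gather}
\Phi_f(s)\le\Phi(Ks)\quad\text{for all }s\ge1,\tag{E}\label{E}\\
\int_1^\infty\left(\frac{\Phi_f(s)}{\Phi(Ks)}\right)^{\frac2{n-2}}\frac{{\rm d}H(s)}{H(s)}<\infty\qquad(n\ge3).\tag{U}\label{U}
\end{gather}
Theorem A is preparatory. It shows that \eqref{E} governs the solutions that are bounded for $t>0$. Theorem B gives conditions under which there are no other mild solutions, and Theorem C shows that these conditions are necessary.

\medskip
\noindent\textbf{Theorems B and C (outline).} \emph{Let $f$ satisfy the convexity assumptions {\bf(C)} and $\boldsymbol{(\Lambda)}$ of \cite{FHL}. If $n\le2$, then \eqref{nhe} is unconditionally well-posed in $\MP$ if and only if \eqref{E} holds. If $n\ge3$ and $s\Phi'(s)/\Phi(s)\to q\in[1,\infty]$, the necessary and sufficient condition is
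\begin{itemize}
\item \eqref{E}, when $q>n/(n-2)$;
\item \eqref{U}, when $q<n/(n-2)$;
\item \eqref{E} and the absence of a cascade (Definition \ref{cascade}), when $q=n/(n-2)$.
\end{itemize}
These conditions are sufficient for every locally Lipschitz $f$ with $f(0)=0$.}
\medskip

A cascade is a numerical sequence defined in terms of $\ell$ and $\Phi$. Under a monotonicity assumption, its existence is decided by an explicit series test (Proposition \ref{series}). Condition \eqref{fhl} is strictly stronger than \eqref{E} and \eqref{U}, so the solutions of \cite[Theorem B]{FHL} are always unconditionally unique (Corollary B). Corollary C addresses the question of a critical space. The only candidate is $M^{\Phi_f}$. It is critical if $n\le2$ or if $f$ dominates a power greater than $n/(n-2)$. For $f(u)=|u|^{p-1}u$ with $n\ge3$ and $p^*\le p\le n/(n-2)$, no critical $N$-function exists.

The uniqueness proofs compare the mass which the nonlinearity creates at a given height with the mass arriving there from greater heights. The ratio is roughly $\ell$ times the time spent at that height, and a singularity can sustain itself only if these ratios have a divergent sum. For the converse we inject a small amount of mass at the leaves of a tree of parabolic cylinders. A feedback rule stops the injection in a cylinder once it holds enough mass. As the tree becomes deeper the injected mass tends to zero, while the solution does not.

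\subsection{Background}

For $f(u)=|u|^{p-1}u$ and $q_c=n(p-1)/2$, the $L^q$ theory is due to Weissler \cite{W} and Brezis and Cazenave \cite{BC}. Uniqueness is unconditional if $q>q_c$ and $q\ge p$, or if $q=q_c>p$. It fails when $q=q_c=p=n/(n-2)$, by Ni and Sacks \cite{NS} in a ball and Terraneo \cite{Te} in $\R^n$. See \cite{MT,Na,Ta} for further constructions at this exponent, and Chikami, Ikeda, Taniguchi and Tayachi \cite{CITT} for uniqueness and nonuniqueness in weighted Lorentz spaces. These are the closest antecedents of Theorem C, and they concern power nonlinearities. At $p=p^*$, Miyamoto \cite{Mi} proved existence in $L\log^{n/2}L$, and Torebek \cite{To} has recently proved nonuniqueness in $L^1$.

For general $f$, thresholds for the existence of nonnegative solutions were found in \cite{LRSV} in Lebesgue spaces, and in \cite{FI,MS} for nonlinearities with a limiting growth exponent. Condition \eqref{E} is a threshold of the same kind. Unconditional uniqueness was proved for exponential nonlinearities in \cite{IRT}, and then in \cite{FHL}, whose approach is adapted to the Hermite operator in \cite{BMM}. The nonuniqueness results \cite{FIRT,HM} start from a singular steady state as initial datum. The construction below applies to every datum, including zero.

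We borrow three standard devices: supersolutions built with Jensen's inequality \cite{MS,RS}, the differential inequality used for nonexistence at the Fujita exponent \cite{HI,Su}, and Meyer's weak-type estimate for the Duhamel integral \cite{Me}.

\section{Preliminaries}

The constants $C,c>0$ may change from line to line, and monotonicity is meant in the weak sense. As in \cite{FHL}, $g\lesssim h$ means that $g(s)\le h(Ks)$ for some $K$ and all large $s$, and $g\approx h$ means that $g\lesssim h\lesssim g$. Thus \eqref{E} says that $\Phi\gtrsim\Phi_f$. We write $G$ for the heat kernel, $S(t)$ for the heat semigroup and $\G\sigma(t)=\int_0^tS(t-s)\sigma(s)\dd s$. For $n\ge3$ we set
\[
\nu=\frac2{n-2},\qquad \ps=1+\nu=\frac{n\nu}2=\frac n{n-2}.
\]

\subsection{Morse--Transue Spaces}

Throughout, $\Phi$ is an $N$-function. That is, $\Phi$ is convex, $\Phi(0)=0$, and the increasing function
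\[
\Psi(s)=\Phi(s)/s
\]
is positive, with limits $0$ at zero and $\infty$ at infinity. The space $\MP$ consists of those $v$ with $\int\Phi(k|v|)<\infty$ for all $k>0$, and carries the Luxemburg norm $\|\cdot\|_\Phi$. It contains $C_0^\infty$ densely \cite[Lemma 4.2]{FHL}, and $S(t)$ is a contraction on it by Jensen's inequality. If $\mathcal K\subset\MP$ is compact, then covering it by finitely many small balls gives
\begin{equation}\label{ui}
\lim_{\lambda\to\infty}\ \sup_{v\in\mathcal K}\int_{|v|>\lambda}\Phi(k|v|)\dd x=0\qquad\text{for every }k>0.
\end{equation}
Let $q_-$ and $q_+$ be the lower and upper limits of $s\Phi'(s)/\Phi(s)$ as $s\to\infty$. Then $s^{-q}\Phi(s)$ is eventually increasing if $q<q_-$, and eventually decreasing if $q>q_+$. If $\Phi$ is regularly or rapidly varying then $q_-=q_+$.

\subsection{Nonlinearities}

We use the following assumptions from \cite{FHL}.
\begin{itemize}[leftmargin=3em]
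\item[{\bf(L)}] $f$ is locally Lipschitz and $f(0)=0$.
\item[{\bf(C)}] $f\in C^1(\R)$, $uf(u)\ge0$, and $f$ is positive and convex on $(0,\infty)$.
\item[$\boldsymbol{(\Lambda)}$] $\ell(s)\le Cf'(s)$ for large $s$.
\end{itemize}
Here $\ell(s)$ is the larger of $1$ and the Lipschitz constant of $f$ on $[-s,s]$. The truncation at $1$ affects none of our conditions. An odd $f$ satisfying {\bf(C)} satisfies $\boldsymbol{(\Lambda)}$. Since $\ell$ is increasing, for $s\ge1$ we have
\begin{equation}\label{ellH}
\ell(s)\le Cs^{2/n}H(2s),\qquad \ell(s)^{n/2}\le C\Phi_f(2s).
\end{equation}
The substitution $x=\theta\tau^{-n/2}$ then gives, for $s\ge1$ and $\theta,T>0$,
\begin{equation}\label{wake}
\int_0^T\ell\big(\min\{s,\theta\tau^{-n/2}\}\big)\dd\tau\le C\theta^{2/n}H(2s)+T\ell(1).
\end{equation}
The integral in \eqref{U} equals $\int_1^\infty(sH(s)/\Phi(Ks))^\nu\dd H$. As $s/\Phi(Ks)$ is decreasing, \eqref{U} implies that $(s/\Phi(Ks))^\nu H(s)^{1+\nu}$ is bounded. Hence \eqref{U} implies \eqref{E}.

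\subsection{Solution Concepts}

We follow \cite{FHL}. Let $u\in C([0,T),\MP)$ with $u(0)=\vp$. It is a \emph{mild solution} if $u=S(t)\vp+\G f(u)$ a.e., the integral being absolutely convergent a.e. In that case $f(u)$ is locally integrable and \eqref{nhe} holds in distributions. It is a \emph{classical solution} if $u\in L^\infty_{\rm loc}((0,T),L^\infty)$ and the equation holds classically for $t>0$. By parabolic regularity, a mild solution in $L^\infty_{\rm loc}((0,T),L^\infty)$ is classical.

\begin{defn}
Problem \eqref{nhe} is \emph{classically well-posed} in $\MP$ if for each compact $\mathcal K\subset\MP$ there are $T,C>0$ with the following properties. Every $\vp\in\mathcal K$ has a classical solution $u(t;\vp)$ on $[0,T)$, unique on each $[0,T')\subset[0,T)$, and for $\vp_1,\vp_2\in\mathcal K$ and $0<t<T$,
\begin{equation}\label{lip}
\|u(t;\vp_1)-u(t;\vp_2)\|_\Phi+\frac{\|u(t;\vp_1)-u(t;\vp_2)\|_\infty}{\Phi^{-1}(t^{-n/2})}\le C\|\vp_1-\vp_2\|_\Phi.
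\end{equation}
It is \emph{unconditionally well-posed} if, in addition, every mild solution is classical.
\end{defn}

We write $T_\vp$ for the maximal existence time of the classical solution.

\section{Main Results}

\subsection{Theorem A: Classical Solutions}

\begin{theoremA}\leavevmode
\begin{itemize}[leftmargin=2em]
\item[(a)] If $f$ satisfies {\bf(L)} and \eqref{E} holds, then \eqref{nhe} is classically well-posed in $\MP$, and its classical solutions are mild solutions.
\item[(b)] If $f$ satisfies {\bf(C)} and $\boldsymbol{(\Lambda)}$ and \eqref{nhe} is classically well-posed in $\MP$, then \eqref{E} holds.
\end{itemize}
\end{theoremA}

\subsection{Theorem B and Corollary B: Unconditional Uniqueness}

\begin{defn}\label{cascade}
Let $n\ge3$. A \emph{cascade} is a family $(r_i)_{i\in E}$ of positive numbers, with $E\subset\N$, such that
\[
\sum_{i\in E}r_i^n\Phi(2^i)<\infty,\qquad \sum_{i\in E}r_i^2\ell(2^i)=\infty,
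\]
and $2^ir_i^{n-2}\exp\big(\sum_{l\in E,\,l\le i}r_l^2\ell(2^l)\big)$ is increasing in $i\in E$.
\end{defn}

One may think of a profile of height $2^i$ on a ball of radius $r_i$. The first sum says that it belongs to the Orlicz space. The heat flux leaving the ball is about $2^ir_i^{n-2}$, and the nonlinearity amplifies it there by a factor of about $\exp(r_i^2\ell(2^i))$.

\begin{theoremB}
Let $f$ satisfy {\bf(L)} and let \eqref{E} hold. Then \eqref{nhe} is unconditionally well-posed in $\MP$ in each of the following cases:
\begin{itemize}[leftmargin=3em]
\item[(i)] $n\le2$;
\item[(ii)] $n\ge3$ and \eqref{U} holds;
\item[(iii)] $n\ge3$ and $\Phi\gtrsim s^q$ for some $q>\ps$;
\item[(iv)] $n\ge3$, $1<q_-\le q_+<\infty$, and there is no cascade.
\end{itemize}
\end{theoremB}

\begin{corollaryB}
If $f$ satisfies {\bf(L)} and \eqref{fhl} holds, then \eqref{nhe} is unconditionally well-posed in $\MP$.
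\end{corollaryB}

\subsection{Theorem C and Corollary C: Necessary and Sufficient Conditions}

\begin{theoremC}
Let $f$ satisfy {\bf(C)} and $\boldsymbol{(\Lambda)}$. Unconditional well-posedness of \eqref{nhe} in $\MP$ is equivalent to
\begin{itemize}[leftmargin=2em]
\item[(a)] \eqref{E}, if $n\le2$, or if $n\ge3$ and $\Phi\gtrsim s^q$ for some $q>\ps$;
\item[(b)] \eqref{U}, if $n\ge3$ and $q_+<\ps$;
\item[(c)] \eqref{E} together with the absence of a cascade, if $n\ge3$ and $p^*<q_-\le q_+<\infty$.
\end{itemize}
Suppose, in case (b) or (c), that \eqref{E} holds but the stated condition fails. Then for every $\vp\in\MP$ and $T\in(0,T_\vp)$ there are infinitely many mild solutions $u\ge u(\cdot\,;\vp)$ on $[0,T)$ with datum $\vp$.
\end{theoremC}

Call an $N$-function $\Phi_c$ \emph{critical} if, for all $N$-functions $\Phi$, unconditional well-posedness in $\MP$ is equivalent to $\Phi\gtrsim\Phi_c$.

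\begin{corollaryC}
Let $f$ satisfy {\bf(C)} and $\boldsymbol{(\Lambda)}$.
\begin{itemize}[leftmargin=2em]
\item[(i)] Let $n\le2$, or let $n\ge3$ and $f\gtrsim s^p$ for some $p>\ps$. Then, for every $N$-function $\Phi$, \eqref{nhe} is unconditionally well-posed in $\MP$ if and only if $\Phi\gtrsim\Phi_f$.
\item[(ii)] If $n\ge3$, every critical $N$-function satisfies $\Phi_c\approx\Phi_f$. There is none if $f(u)=|u|^{p-1}u$ with $p^*\le p\le\ps$.
\end{itemize}
\end{corollaryC}

\begin{rem}
Since $p^*<\ps$, Theorem C covers every $\Phi$ with $q_-=q_+$. It does not give a characterisation for all $N$-functions when $n\ge3$. Those left out have $q_-\le\ps\le q_+$, together with $q_-\le p^*$ or $q_+=\infty$. For them we have only the necessity of \eqref{E} and the sufficient conditions of Theorem B.
\end{rem}

\section{Proof of Theorem A}

\subsection{A Supersolution}

\begin{lemma}\label{super}
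Assume {\bf(L)} and \eqref{E}. There is $\delta>0$ such that for each $\Lambda\ge1$ there is $T>0$ with the following property. If $0\le\psi\in\MP$ and $\|\psi\chi_{\{\psi>\Lambda\}}\|_\Phi\le\delta$, then some $b\ge0$ satisfies, on $(0,T]$,
\begin{gather*}
b\ge S(t)\psi+2\G[\ell(b)b],\qquad \|b(t)\|_\Phi\le10\|\psi\|_\Phi,\\
\|b(t)\|_\infty\le12\min\big\{\|\psi\|_\infty,\ \|\psi\|_\Phi\Phi^{-1}(t^{-n/2})\big\}.
\end{gather*}
\end{lemma}

\begin{proof}
Assume $\psi\ne0$. Put $g(s)=4\ell(2s)$ and $Y(\lambda)=\int(\psi-\lambda)_+$. Define $a(t)>0$ by $Y(a(t))=a(t)t^{n/2}$, and let $\theta(t)$ be this common value. Both functions are continuous, $a$ decreases from $\|\psi\|_\infty$, and $\theta$ increases. We claim that, for $0<t_1\le t\le T$,
\begin{equation}\label{loggrowth}
\int_0^tg\big(12\min\{a(t_1),a(s)\}\big)\dd s\le\frac14\Big(1+\log_2\frac{\theta(t)}{\theta(t_1)}\Big).
\end{equation}
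By splitting at the times when $\theta$ doubles, it suffices to bound the integral by $1/4$ when $\theta(t)\le2\theta(t_1)$. If $a(t_1)\le\Lambda$ the integral is at most $Tg(12\Lambda)$. Otherwise we use $a(s)\le2\theta(t_1)s^{-n/2}$ and \eqref{wake} to bound it by
\[
C\theta(t_1)^{2/n}H(48a(t_1))+CT\le C\Big(\int_{\psi>\Lambda}\Phi(48K\psi)\Big)^{2/n}+CT.
\]
Taking $\delta$ and $T$ small proves the claim. Now set
\[
\psi_t=\psi\exp\int_0^tg\big(12\min\{\psi/2,a(s)\}\big)\dd s,\qquad b(t)=S(t)\psi_t,
\]
and write $a=a(t)$, $\theta=\theta(t)$. By \eqref{loggrowth}, $\psi_t\le2\psi$ where $\psi\le2a$, and $\psi_t\le2\psi\,(\theta/Y(\psi/2))^{1/2}$ elsewhere. The function $Z(\lambda)=\int_{\psi\ge\lambda}\psi$ is at most $2Y(\lambda/2)$, so
\[
\int_{\psi>2a}\psi_t\le2\sqrt{2\theta}\int_{\psi>2a}\psi\,Z(\psi)^{-1/2}\le4\sqrt{2\theta Z(2a)}\le8\theta .
\]
Thus $b(t)\le\min\{4a,2S(t)\psi\}+8b_1$, where $\|b_1\|_1\le\theta$ and $\|b_1\|_\infty\le a$. With $k=1/\|\psi\|_\Phi$,
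\[
\int\Phi(kb_1)\le\frac\theta a\,\Phi(ka)=t^{n/2}\Phi(ka),\qquad \frac\theta a\,\Phi(ka)\le\int_{\psi>a}\Phi(k\psi)\le1 .
\]
This gives both norm bounds, since $b\le12a$.

The function $F(s)=\int_0^sg(\min\{x,12a\})\dd x$ is convex, and $F(s)\ge2s\ell(s)$ for $s\le12a$. Also $\min\{\psi_t,12a\}\le12\min\{\psi/2,a\}$. By Jensen's inequality,
\[
2\ell(b)b\le F(b)\le S(t)F(\psi_t)\le S(t)\partial_t\psi_t .
\]
Hence $2\G[\ell(b)b](t)\le S(t)(\psi_t-\psi)$.
\end{proof}

\subsection{Proof of Theorem A(a): Sufficiency}

\begin{proof}
By \eqref{ui}, a given compact set lies, for large $R$, in the open set
\[
\mathcal U=\{\vp\in\MP:\|\vp\|_\Phi<R,\ \|(|\vp|-R)_+\|_\Phi<\delta/6\}.
\]
For distinct $\vp_1,\vp_2\in\mathcal U$, Lemma \ref{super} applies with $\Lambda=4R$ to
\[
\psi=|\vp_1|+|\vp_2|+\frac{\delta\,|\vp_1-\vp_2|}{6\|\vp_1-\vp_2\|_\Phi}.
\]
The map $u\mapsto S(t)\vp_i+\G f(u)$ preserves $\{|u|\le b\}$ and halves distances in the metric $\sup|u-v|/b$. Its iterates starting from zero, which do not depend on $b$, converge to a fixed point $u(\cdot\,;\vp_i)$. Moreover
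\[
|u(\cdot\,;\vp_1)-u(\cdot\,;\vp_2)|\le12\delta^{-1}\|\vp_1-\vp_2\|_\Phi\,b,
\]
which gives \eqref{lip}. For bounded $\vp\in\mathcal U$, taking $\psi=|\vp|$ shows that $u(\cdot\,;\vp)$ is the usual bounded solution. It lies in $C([0,T],\MP)$ if $\vp\in C_0^\infty$. By density and \eqref{lip} this continuity holds for all $\vp\in\mathcal U$. So $u(\cdot\,;\vp)$ is both mild and classical.

For uniqueness we argue as in \cite{BC,FHL}. If $v$ is a classical solution with datum $\vp\in\mathcal U$, then $v(s)\in\mathcal U\cap L^\infty$ for small $s>0$. Uniqueness of bounded solutions gives $v(s+t)=u(t;v(s))$, and we let $s\to0$.
\end{proof}

\subsection{Proof of Theorem A(b): Necessity}

\begin{proof}
If \eqref{E} fails, there are $s_k\to\infty$ with $\Phi_f(s_k)\ge k\Phi(ks_k)$. Put $r_k=\Phi(ks_k)^{-1/n}$ and $\vp_k=C_0s_k\chi_{B_{r_k}}$, where $C_0=C_0(n)$ is large. Then $\|\vp_k\|_\Phi\le C/k$, so $\{0\}\cup\{\vp_k\}$ is compact. Hence there is $T>0$ such that the nonnegative solutions $u=u(\cdot\,;\vp_k)$ exist on $[0,T]$, with $\|u(T)\|_\infty\le C$ uniformly in $k$.

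Let $\omega(t)=\int G(x,t)u(x,t)\dd x$. For $s<t$ we have $G(x,2t-s)\ge(s/2t)^{n/2}G(x,s)$. Duhamel's formula and Jensen's inequality therefore give, for $r_k^2\le t\le T$,
\[
t^{n/2}\omega(t)\ge\mu(t):=2s_kr_k^n+2^{-n/2}\int_{r_k^2}^ts^{n/2}f(\omega(s))\dd s.
\]
Put $\lambda=t^{-n/2}\mu\le\omega$. Since $\lambda'/\lambda\ge-n/(2t)$,
\[
-(\mu^{-2/n})'\ge c\,t^{-1}f(\lambda)\lambda^{-p^*}\ge-c\,f(\lambda)\lambda^{-1-p^*}\lambda'.
\]
Integrate, using $\lambda(r_k^2)=2s_k$, $\lambda(T)\le C$, and $f(x)\ge\frac x2f'(\frac x2)\ge cx\ell(\frac x2)$ for large $x$. We obtain $(s_kr_k^n)^{-2/n}\ge cH(s_k)-C$. As $s_kr_k^n\to0$, it follows that $r_k^n\Phi_f(s_k)$ is bounded. But $r_k^n\Phi_f(s_k)\ge k$.
\end{proof}

\section{Proof of Theorem B and Corollary B}

Assume {\bf(L)} and \eqref{E}. Let $u$ be a mild solution on $[0,T')$, put $w=|u|$, and fix $0<T_0<T<T'$. By Theorem A it is enough to show that $w$ is bounded on $\R^n\times(T_0,T)$. We use \eqref{ui} with $\mathcal K=u([0,T])$.

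\subsection{Lemmata}

A \emph{pair} on $I=[a,b]$ consists of nonnegative functions $z\in C(I,L^1)$ and $\sigma\in L^1(\R^n\times I)$ with $z(a)=0$ and $z_t-\Delta z\le\sigma$ in distributions.

\begin{lemma}\label{loc}
There is $\Lambda_0$ such that for all $\Lambda\ge\Lambda_0$ and $R>0$ some pair on $[0,T]$ satisfies $w\le z+\Lambda$ on $B_R\times(T_0,T)$ and
\begin{equation}\label{pair}
z\le w,\qquad \sigma\le2z\,\ell(2z)\chi_{\{z>\Lambda\}}.
\end{equation}
\end{lemma}

\begin{proof}
By Kato's inequality, $w_t-\Delta w=|f(u)|-\alpha$ for a Radon measure $\alpha\ge0$. Since $w$ is continuous into $L^1_{\rm loc}$, $\alpha$ charges no time slice. Put $\lambda_i=2^i\Lambda$ and $\rho_i=\Phi(k\lambda_i)^{-1/n}\le2^{-i/n}\rho_0$, with $k$ to be chosen. Let $Q_0=B_R\times(T_0,T)$. Obtain $Q_{i+1}$ from $Q_i$ by increasing the radius by $\rho_i$ and decreasing the initial time by $\rho_i^2$. For large $\Lambda$ all the $Q_i$ lie in $B_{R+1}\times(T_0/2,T)$, so
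\[
\sigma=|f(u)|\sum_{i\ge0}\chi_{Q_i\cap\{2\lambda_i<w\le4\lambda_i\}}
\]
is integrable. On $Q_{i+1}$ we have $|f(u)|-\sigma\le4\lambda_i\ell(4\lambda_i)$.

Let $\eta_\eps$ be a space-time mollifier, $w_\eps=\eta_\eps*w+\eps$ and $a_\eps=(\eta_\eps*\alpha)/w_\eps$. Then $(\partial_t-\Delta+a_\eps)w_\eps=\eta_\eps*|f(u)|$. Let $z_\eps$ be the minimal nonnegative solution of $(\partial_t-\Delta+a_\eps)z_\eps=\eta_\eps*\sigma$ which vanishes for $t\le T_0/4$. By comparison $z_\eps\le\min\{w_\eps,\G[\eta_\eps*\sigma]\}$, so $a_\eps z_\eps\le\eta_\eps*\alpha$. A subsequence converges weakly in $L^1_{\rm loc}$ to a function $z$ with
\[
0\le z\le\min\{w,\G\sigma\},\qquad z_t-\Delta z=\sigma-\alpha',\qquad0\le\alpha'\le\alpha .
\]
Testing with cut-offs shows that $\alpha'$ is finite, and so $z=\G[\sigma-\alpha']$. This belongs to $C([0,T],L^1)$ because $\alpha'$ charges no time slice.

The function $w-z$ is a nonnegative subsolution with source $|f(u)|-\sigma$. The mean value inequality at scale $\rho_i$ gives, a.e.\ on $Q_i$ and for any $\gamma>0$,
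\begin{align*}
w-z&\le C_n\Big(\gamma\lambda_i+\rho_i^{-n}\sup_t\int_{w>\gamma\lambda_i}w+\rho_i^2\lambda_i\ell(4\lambda_i)\Big)\\
&\le C_n\lambda_i\Big(\gamma+\gamma\sup_t\int_{w>\gamma\Lambda}\Phi(kw/\gamma)+\rho_i^2\ell(4\lambda_i)\Big).
\end{align*}
By \eqref{ellH} and \eqref{E}, $\rho_i^2\ell(4\lambda_i)\le Ck^{-2/n}$ for large $k$. Choose $k$ large, $\gamma$ small and then $\Lambda_0$ large, so that $w-z\le\lambda_i$ on $Q_i$. Where $\sigma>0$ we then have $z\ge w/2>\Lambda$, which gives \eqref{pair}.
\end{proof}

It now suffices to prove the following statement.
\begin{equation}\label{goal}
\text{For some }\Lambda\ge\Lambda_0,\text{ every pair on $[0,T]$ satisfying \eqref{pair} is zero.}
\end{equation}

For any pair on $I$, put $y_\lambda(t)=\int(z(t)-\lambda)_+\dd x$ and $m(J)=\int_J\int\sigma\dd x\dd t$. For $s\le t$ we have $z(t)\le\lambda+S(t-s)(z(s)-\lambda)_++\int_s^tS(t-r)\sigma(r)\dd r$. Hence
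\begin{align}
y_\lambda(t)&\le y_\lambda(s)+m([s,t]),\label{A}\\
y_{2\lambda}(t)&\le m([s,t])\qquad\text{if }y_\lambda(s)\le\lambda(t-s)^{n/2}.\label{Bb}
\end{align}
If $y_{2\lambda}(t)>0$, define the \emph{window} $J_\lambda(t)$ as the shortest interval $J\subset I$ ending at $t$ with $m(J)=y_{2\lambda}(t)/2$. It exists by \eqref{A}, since $z$ vanishes initially.

\begin{lemma}\label{window}
If $s\in J=J_\lambda(t)$, then $y_\lambda(s)\ge\max\{m(J),\lambda(t-s)^{n/2}\}$. Consequently
\begin{equation}\label{key}
\int_Iy_{2\lambda}(t)\dd t\le2\int_I\big(y_\lambda(s)/\lambda\big)^{2/n}\dd m(s).
\end{equation}
\end{lemma}

\begin{proof}
The two lower bounds follow from \eqref{A} at level $2\lambda$ and from \eqref{Bb}. The left side of \eqref{key} is $2\int m(J_\lambda(t))\dd t=2\int|\{t:s\in J_\lambda(t)\}|\dd m(s)$, and the second lower bound controls $t-s$.
\end{proof}

\subsection{Proof of Theorem B(i)--(iii) and Corollary B}

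\begin{proof}[Proof of (i) and (ii)]
Restricting the integral below to $z/4\le\lambda\le z/3$ shows that
\[
\sigma\le C\int_{\Lambda/4}^\infty(z-2\lambda)_+\,\ell(8\lambda)\frac{{\rm d}\lambda}\lambda .
\]
By \eqref{key}, $m([0,T])\le Cm([0,T])\sup_t\kappa(8w(t))$, where
\[
\kappa(U)=\int_{2\Lambda}^\infty\Big(\int(U-s)_+\dd x\Big)^{2/n}\dd H(s).
\]
So \eqref{goal} follows if $\kappa(8w(t))\to0$ uniformly as $\Lambda\to\infty$.

Define $\xi_0=2\Lambda$ and $H(\xi_i)=2^iH(\xi_0)$. If $H$ is bounded, this list is finite and we take the last interval below to be unbounded. Put $b_i=\int_{\xi_i<U\le\xi_{i+1}}U$. Since the weights $H(\xi_i)$ are geometric,
\[
\kappa(U)\le\sum_iH(\xi_i)\Big(\sum_{l\ge i}b_l\Big)^{2/n}\le C\sum_iH(\xi_i)b_i^{2/n}.
\]
If $n\le2$, the last sum is at most $(\sum_iH(\xi_i)^{n/2}b_i)^{2/n}\le(\int_{U>2\Lambda}\Phi(KU))^{2/n}$. If $n\ge3$, H\"older's inequality bounds it by
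\[
\Big(\int_{U>2\Lambda}\Phi(KU)\Big)^{2/n}\Big(\sum_i\Big(\frac{\Phi_f(\xi_i)}{\Phi(K\xi_i)}\Big)^\nu\Big)^{1-2/n}.
\]
The term with $i=0$ is bounded by \eqref{E}. The term with $i\ge1$ is at most $C$ times the integral in \eqref{U} over $(\xi_{i-1},\xi_i)$. In both cases \eqref{ui} completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
We use Meyer's argument \cite{Me}. Since $z\le w$ and $z\in C([0,T],L^1)$, the number $X=\sup_t\|z(t)\|_{L^{q,\infty}}$ is finite. Let $1/r=1/q+2/n$, so that $r>1$. By \eqref{ellH}, \eqref{E} and \eqref{ui}, $\ell(2z)\chi_{\{z>\Lambda\}}$ is small in $L^{n/2}$, uniformly in $t$. Hence $\|\sigma(t)\|_{L^{r,\infty}}\le\eps X$, where $\eps\to0$ as $\Lambda\to\infty$.

Split $\G\sigma(t)$ at $t-s=\tau$. The earlier part is at most $C\eps X\tau^{-n/(2q)}$ pointwise, and the later part has $L^{r,\infty}$ norm at most $C\eps X\tau$. Choosing $\tau$ so that the first bound equals $\lambda/2$ gives $|\{z(t)>\lambda\}|\le(C\eps X/\lambda)^q$. Thus $X\le C\eps X$, and $z=0$ for large $\Lambda$.
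\end{proof}

\begin{proof}[Proof of Corollary B]
Substitute $x=\Phi(Ks)$ in \eqref{fhl}, with $K=1/\lambda$, and use $\Phi'\ge\Psi$. This gives $\int_1^\infty(s/\Phi(Ks))^{2/n}\dd H<\infty$. The integrand is decreasing, so $\Phi_f(s)/\Phi(Ks)$ is bounded and \eqref{E} holds. The integral is the one in \eqref{U} with $2/(n-2)$ replaced by the smaller exponent $2/n$. So \eqref{U} holds when $n\ge3$, and Theorem B(i) or (ii) applies.
\end{proof}

\subsection{Cascades and a Linear Estimate}

In the rest of this section $n\ge3$ and $1<q_-\le q_+<\infty$. For $i\in\N$ write
\[
\ell_i=\ell(2^i),\qquad\Psi_i=\Psi(2^i),\qquad h_i=2^{-\nu i}\ell_i,\qquad\B=\{i:\Psi_i\le\ell_i\},
\]
and abbreviate $y_{2^i}$ and $J_{2^i}$ to $y_i$ and $J_i$. The index bounds, \eqref{ellH} and \eqref{E} give
\begin{equation}\label{reg}
\sum_{l\le i+1}\Psi_l\le C\Psi_i,\qquad\ell_i\le C(2^i\Psi_i)^{2/n},\qquad h_i\le C(\Psi_i/\ell_i)^\nu .
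\end{equation}
If $z\le w$, then by \eqref{ui}
\begin{equation}\label{tail}
\sup_t\sum_{i\ge j}\Psi_iy_i(t)\le C\sup_t\int_{w>2^j}\Phi(w)\dd x\to0\qquad\text{as }j\to\infty.
\end{equation}

\begin{lemma}\label{relax}
Suppose that $M_i>0$ and $v_i\ge0$, indexed by a set $D\subset\N$, satisfy
\begin{equation}\label{relaxed}
\begin{gathered}
v_i\le Ch_iM_i^\nu,\qquad\sum v_i=\infty,\qquad\sum\frac{\Psi_i}{\ell_i}M_iv_i<\infty,\\
M_i\le M_j\exp\Big(C\sum_{i<l\le j}v_l\Big)\quad\text{for }i<j.
\end{gathered}
\end{equation}
Then for every $N$ there is a cascade whose indices are at least $N$ apart. Conversely, a cascade satisfies \eqref{relaxed} with $M_i=2^ir_i^{n-2}$ and $v_i=r_i^2\ell_i=h_iM_i^\nu$.
\end{lemma}

\begin{proof}
The converse is immediate. Put $\gamma_i=\Psi_iM_i/\ell_i$ and $\bar v_i=h_iM_i^\nu$. By \eqref{reg}, $\bar v_i\le C\gamma_i^\nu$, so $v_i^{n/2}\le C\gamma_iv_i\to0$. Split a tail of $D$ into consecutive blocks on which $\sum v_i\in[1,2]$. Let $c_k$ be the sum of $\gamma_iv_i$ over the $k$th block, so that $\sum c_k<\infty$.

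The indices of that block with $\gamma_i\le2c_k$ have $\sum v_i\ge1/2$, hence $\sum\bar v_i\ge1/(2C)$. Each has $\bar v_i\le Cc_k^\nu\to0$. Discard the first $N$ of them, keep the best residue class modulo $N$, and discard more if necessary. For large $k$ this leaves a set $E_k$ with $\sum_{E_k}\bar v_i\in[c,2c]$, where $c>0$ is independent of $k$.

On $E=\bigcup E_k$ we have $\sum\bar v_i=\infty$ and $\sum\gamma_i\bar v_i<\infty$. Let $\Sigma_{ij}=\sum_{l\in E,\,i<l\le j}\bar v_l$. Counting blocks gives $M_i\le AM_je^{A\Sigma_{ij}}$ for $i\le j$ in $E$, with some constant $A$. So $\tilde M_j=\max_{i\in E,\,i\le j}M_ie^{-A\Sigma_{ij}}$ lies in $[M_j,AM_j]$. Define $r_j$ by $2^jr_j^{n-2}=A^{1/\nu}\tilde M_j$. Then $r_j^2\ell_j\ge A\bar v_j$, and $(r_j)_{j\in E}$ is a cascade.
\end{proof}

\begin{lemma}\label{uniform}
If there is no cascade, there is $C_*$ such that $\sum_{i\in D}h_iM_i^\nu\le C_*$ for every $D\subset\N$ and every increasing $(M_i)_{i\in D}$ with $1\le M_i\le\ell_i/\Psi_i$. In particular $\sum_{i\in\B}h_i<\infty$.
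\end{lemma}

\begin{proof}
The individual terms are uniformly bounded, by \eqref{reg}. Let $A_i=\sum_{l\in\B,\,l\le i}h_l$. If $A_i\to\infty$, then $M_i=A_i^{-1/\nu}$ and $v_i=h_i/A_i$ satisfy \eqref{relaxed} on $\B$, which is excluded. So $\sum_\B h_i<\infty$. For each $R$, the terms with $i\le R$ or $M_i\le R$ therefore contribute at most $C(R)$.

Suppose the sums are unbounded. We can then choose successively finite sets $D_k$, with admissible numbers $M_i$, such that
\[
\min D_{k+1}>\max D_k,\qquad\min_{D_{k+1}}M_i\ge2\max_{D_k}M_i,\qquad2^{k\nu}\le\sum_{D_k}h_iM_i^\nu\le2^{k\nu}+C.
\]
The numbers $M_i'=2^{-k}M_i$, $i\in D_k$, increase with $i$. They satisfy \eqref{relaxed} with $v_i=h_i(M_i')^\nu$, a contradiction.
\end{proof}

\begin{lemma}\label{linear}
Suppose there is no cascade, and let $\delta>0$. There are $\eta,C>0$ such that, if $j\ge2$ and a pair on $I$ has $\sum_{i\ge j-1}\Psi_iy_i\le\eta$ on $I$, then
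\[
\sum_{i\ge j}\ell_{i+4}\int_Iy_i\dd t\le C|I|+\delta\,m(I).
\]
\end{lemma}

\begin{proof}
The \emph{density} of an interval $J$ is $m(J)/|J|$. Call $J=J_i(t)$ \emph{thin} if $m(J)\le\eps2^i|J|^{n/2}$, and \emph{thick} otherwise. A thick window of density $d$ satisfies
\begin{equation}\label{thick}
d\ge\eps2^i|J|^{1/\nu}.
\end{equation}

On the left half of a thin window, Lemma \ref{window} gives $y_i\ge c\,y_{i+1}(t)/\eps$. So $y_{i+1}(t)$ is at most $C\eps$ times the square of the Hardy--Littlewood maximal function of $\sqrt{y_i}\,\chi_I$ at $t$. Let $b_i$ be the integral of $y_{i+1}$ over the times at which $J_i(t)$ is thick. The $L^2$ maximal inequality yields $\int_Iy_{i+1}\le b_i+C_0\eps\int_Iy_i$, with $C_0=C_0(n)$.

Choose $A\ge2^\nu$ with $\Psi_{i+1}\le A\Psi_i$ for all $i$, and fix $\eps=1/(4AC_0)$. Iteration and \eqref{reg} give
\[
\sum_{i\ge j}\ell_{i+4}\int_Iy_i\le\sum_{k\ge5}(4A)^{5-k}\sum_{i\ge j}\ell_{i+k}b_i+C(2^j\Psi_j)^{2/n}\int_Iy_j .
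\]
By \eqref{key} the last term is at most $C\eta^{2/n}m(I)$. It remains to show, for $R\ge1$ and $\eta\le1$, that
\begin{equation}\label{shift}
\sum_{i\ge j}\ell_{i+k}b_i\le CA^k\big(|I|+(R^{-\nu}+R\eta)m(I)\big),
\end{equation}
since we may then take $R$ large and $\eta$ small.

If $J_i(t)$ is thick with $d<1$, then $y_{i+1}(t)=2d|J_i(t)|\le C2^{-\nu i}$ by \eqref{thick}. So $\ell_{i+k}y_{i+1}(t)\le CA^kh_{i+k}$. If $i+k\notin\B$ we use instead $\ell_{i+k}y_{i+1}(t)\le A^k\Psi_iy_i(t)$. By Lemma \ref{uniform}, these windows contribute at most $CA^k|I|$ to \eqref{shift}.

Now let $J=J_i(t)$ be thick with $d\ge1$. Let $J_i'(t)$ be the set of $s\in J$ such that every subinterval of $I$ which contains $s$ and has length at most $|J|$ has density at least $d/12$. Up to a set of arbitrarily small mass, the rest of $J$ is covered with overlap at most two by intervals of density below $d/12$ inside the triple of $J$. So it has mass at most $m(J)/2$, and $y_{i+1}(t)\le4m(J_i'(t))$. These windows therefore contribute at most
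\[
4\int_I\sum_{i\ge j}\ell_{i+k}\,|\{t:s\in J_i'(t)\}|\dd m(s).
\]
Fix $s$. For each $i$ for which the set is nonempty, choose one of the corresponding windows whose length $\tau_i$ is at least half the supremum of their lengths. The set then has measure at most $2\tau_i$. Let $d_i$ be the density of this window and $M_i=\inf_{l\ge i}d_l\ge1$.

Let $l\ge i$. If $\tau_l\le\tau_i$ then $d_l\ge d_i/12$, and if $\tau_l>\tau_i$ then $d_l\ge\eps2^i\tau_i^{1/\nu}$ by \eqref{thick}. Together with \eqref{thick} for $d_i$ and Lemma \ref{window}, this gives
\[
\tau_i\le C(2^{-i}M_i)^\nu,\qquad M_i\tau_i\le y_i(s).
\]
By Lemma \ref{uniform}, the indices with $RM_i\le\ell_{i+k}/\Psi_{i+k}$ have $\sum\ell_{i+k}\tau_i\le CA^kR^{-\nu}$. The others have $\ell_{i+k}\tau_i\le RA^k\Psi_iy_i(s)$. This proves \eqref{shift}.
\end{proof}

\subsection{Proof of Theorem B(iv)}

\begin{proof}
Let $(z,\sigma)$ satisfy \eqref{pair}, and put
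\[
Y_i=\max_{[0,T]}y_i,\qquad e_i(t)=\sum_{l\ge i}\ell_{l+3}y_l(t),\qquad m_i(t)=\int_{z(t)>2^i}\sigma(t)\dd x .
\]
On $\{2^{l+1}<z\le2^{l+2}\}$ we have $\sigma\le4\ell_{l+3}(z-2^l)$, so $m_i\le4e_{i-1}$. By Kato's inequality, $(z-2^i)_+$ is a subsolution with source $\sigma\chi_{\{z>2^i\}}$. Thus \eqref{A} and \eqref{Bb} hold for $\lambda=2^i$ with $\int_s^tm_i$ in place of $m([s,t])$. By \eqref{reg} and \eqref{tail},
\begin{equation}\label{small}
\ell_{i+3}(2^{-i}Y_{i-1})^{2/n}\to0\quad\text{as }i\to\infty,\text{ uniformly over all pairs with }z\le w.
\end{equation}

\emph{Step 1: $e_i\to0$ uniformly.} Let $i$ be large, and let $I=[s,t]$ have length at most $(2^{-i}Y_i)^{2/n}$. Apply Lemma \ref{linear} to $\zeta\cdot(z-2^i)_+$, where $\zeta$ rises from $0$ to $1$ on $[s,s+h]$, and let $h\to0$. This gives
\[
\int_Ie_{i+1}\le C|I|+\delta\Big(\int_Im_i+Y_i\Big).
\]
By \eqref{small}, the two further terms in $e_{i-1}$ have integral at most $\delta Y_{i-1}$. For $\delta\le1/8$ it follows that $\int_Im_i\le C|I|+16\delta Y_{i-1}$. Take $s=\max\{0,t-(2^{-i}Y_i)^{2/n}\}$ in \eqref{Bb}. For small $\delta$, the numbers $X_i=2^{\nu i}Y_i$ then satisfy
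\[
X_{i+1}\le CX_i^{2/n}+\tfrac12X_{i-1}
\]
for large $i$, so they are bounded. Hence
\begin{equation}\label{split}
\ell_{i+3}y_i(t)\le C\Psi_iy_i(t)+Ch_{i+3}\chi_\B(i+3).
\end{equation}
By \eqref{tail} and Lemma \ref{uniform}, the $e_i$ are continuous and tend to zero uniformly.

\emph{Step 2: a decreasing sequence of times.} Fix a small $\gamma=\gamma(n,\Phi)>0$. Then fix $\Lambda=2^j\ge\Lambda_0$ so large that the quantity in \eqref{small} is much smaller than $\gamma$ for $i\ge j-1$. Suppose that the pair is not zero. Then $y_j(t_j)>0$ for some $t_j$.

Given $t_i$, define $r_i\ge0$ by $2^ir_i^n=y_i(t_i)$, and put $P_i=2^ir_i^{n-2}$. Let $t_{i+1}$ be the largest $s\le t_i$ with $e_{i+1}(s)\ge\gamma P_i$. We claim that it exists, and that
\begin{equation}\label{move}
t_i-t_{i+1}\le\big(2^{2-i}y_{i-1}(t_{i+1})\big)^{2/n},\qquad\int_{t_{i+1}}^{t_i}e_{i+1}\le4\gamma\,y_{i-1}(t_{i+1}).
\end{equation}
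Suppose that $r_i>0$ and $e_{i+1}\le\gamma P_i$ on $(s,t_i)$. We estimate the Duhamel integral of $\sigma$ over $(s,t_i)$.

A set whose time slices have measure at most $a$ has heat potential at most $\int_0^\infty\min\{1,a\tau^{-n/2}\}\dd\tau=Ca^{2/n}$. So the part of $\sigma$ on $\{z\le2^{i+2}\}$ contributes at most
\[
C\sum_{l=j-1}^i2^l\ell_{l+3}(2^{-l}Y_l)^{2/n}\le2^{i-3}.
\]
The rest of $\sigma$ has mass $m_{i+2}\le4\gamma P_i$ at a.e.\ time. Its part before $t_i-r_i^2$ contributes at most $C\gamma P_ir_i^{2-n}\le2^{i-3}$. Its later part contributes a function with $L^1$ norm at most $4\gamma y_i(t_i)\le y_i(t_i)/2$. Therefore
\[
\tfrac12y_i(t_i)\le\int\Big(S(t_i-s)(z(s)-2^{i-1})_+-2^{i-2}\Big)_+\dd x .
\]
It follows that $y_{i-1}(s)\ge\max\{y_i(t_i)/2,\,2^{i-2}(t_i-s)^{n/2}\}$. In particular $s>0$, so $t_{i+1}$ exists. Taking $s=t_{i+1}$ gives \eqref{move}.

\emph{Step 3: $\sum_i\Psi_iy_i(t_i)<\infty$.} Fix $J>j$, put $t_{j-1}=t_j$, and let $\bar y_i$ be the maximum of $y_i$ on $[t_J,t_i]$. By \eqref{move} and \eqref{small}, for $j-1\le k<J$,
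\[
\ell_{k+3}(t_k-t_J)\le C\ell_{k+3}(2^{-k}Y_{k-1})^{2/n}\le\gamma .
\]
On $[t_{l+1},t_l]$ write $e_{i-1}=e_{l+1}+\sum_{k=i-1}^l\ell_{k+3}y_k$. Then \eqref{A} and \eqref{move} give, for $j\le i\le J$,
\[
\bar y_i\le y_i(t_J)+4\int_{t_J}^{t_i}e_{i-1}\le y_i(t_J)+20\gamma\sum_{k=i-1}^{J-1}\bar y_k .
\]
Multiply by $\Psi_i$ and sum over $i$. By \eqref{reg}, for small $\gamma$ the terms with $k\ge j$ are absorbed on the left. By \eqref{tail}, $\sum_{i=j}^J\Psi_i\bar y_i\le C$ independently of $J$.

\emph{Step 4: a cascade.} Put $x_i=\ell_{i+3}y_i(t_i)$ and $M_i=\sum_{l>i}x_l$. This is finite by \eqref{split} and Step 3. By construction $e_{i+1}(t_{i+1})\ge e_{i+1}(t_i)$, so $e_i(t_i)\le x_i+e_{i+1}(t_{i+1})$. Iterating and using Step 1,
\[
\gamma P_i\le e_{i+1}(t_{i+1})\le M_i .
\]
As $x_j>0$, it follows that infinitely many $x_i$ are positive, so every $M_i>0$. Let $v_i=x_i/M_i$. Then $M_{i-1}=(1+v_i)M_i$ and $M_i\to0$, so $\sum v_i=\infty$. Also
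\[
v_i\le\gamma^{-1}\ell_{i+3}r_i^2\le Ch_{i+3}M_i^\nu,\qquad\sum_i\frac{\Psi_{i+3}}{\ell_{i+3}}M_iv_i=\sum_i\Psi_{i+3}y_i(t_i)<\infty .
\]
After a shift of the index by three, this is \eqref{relaxed}. Lemma \ref{relax} produces a cascade, contrary to assumption. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem C and Corollary C}

\subsection{Construction of Singular Solutions}

\begin{prop}\label{construct}
Let $n\ge3$, let $f$ satisfy {\bf(C)} and $\boldsymbol{(\Lambda)}$, and assume \eqref{E} and $q_+<\infty$. For positive sequences $\theta_j,\tau_j$ put
\[
s_j=\theta_j\tau_j^{-n/2},\qquad M_j=\theta_j/\tau_j,\qquad v_j=\int_{\tau_j}^{\tau_{j-1}}\ell(\theta_j\tau^{-n/2})\dd\tau .
\]
Suppose that, with $N=N(n)$ sufficiently large,
\begin{itemize}[leftmargin=3em]
\item[(P1)] $\theta_j\le\theta_{j-1}/N$ and $s_j\ge Ns_{j-1}$;
\item[(P2)] $\sum v_j=\infty$ and $M_{j-1}\le(1+Cv_j)M_j$;
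\item[(P3)] $\sum\theta_j\Psi(s_j)<\infty$;
\item[(P4)] either $\theta_{j-1}/\theta_j$ is bounded, or $q_->p^*$.
\end{itemize}
Then for every $\vp\in\MP$ and $T\in(0,T_\vp)$ there are infinitely many mild solutions $u\ge u(\cdot\,;\vp)$ on $[0,T)$ with datum $\vp$.
\end{prop}

\begin{proof}
\emph{Step 1: normalisation.} Let $\bar u=u(\cdot\,;\vp)$, let $B\ge1$ bound $|\bar u|$ for $T/2\le t\le T$, and put $\mu=2\ell(B)$. We modify $\bar u$ only on $[T-2\tau_0,T]$, which we relabel as $[0,2\tau_0]$. Discarding initial terms of the sequences makes $\tau_0$ as small as we wish. Write $u=\bar u+e^{-\mu t}z$ with $z\ge0$. The equation becomes
\[
z_t-\Delta z=F(z):=\mu z+e^{\mu t}\big(f(\bar u+e^{-\mu t}z)-f(\bar u)\big),
\]
where we suppress the dependence of $F$ on $(x,t)$. The difference quotients of $f$ on $[-B,\infty)$ are at least $-\ell(B)$. For $\zeta\ge4B$ we have $f(\bar u+\zeta)-f(\bar u)\ge\frac\zeta4f'(\frac\zeta4)$. So, when $e^{2\mu\tau_0}\le2$, the function $V=F(z)/z$ satisfies
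\begin{equation}\label{V}
c_0\,\ell(z/8)\le V\le3\ell(B+z),\qquad c_0=c_0(f,B)>0.
\end{equation}

Let $c_1=c_1(n,c_0)\in(0,1)$ be the constant of Step 4, and put
\[
g_j=c_1\int_{2\tau_j}^{\tau_{j-1}/4}\ell(c_1\theta_j\tau^{-n/2})\dd\tau .
\]
Replace $(\theta_j,\tau_j)$ by $((4A)^{n/2}\kappa_j\theta_j/c_1,\ A\kappa_j\tau_j)$, where $A$ is large and $\kappa_j\in[1,2)$ makes the new $\tau_j$ a power of two. This preserves (P3), (P4) and the ratios $M_{j-1}/M_j$, and it preserves (P1) with $N/2^n$ in place of $N$. Since the integrand is decreasing, the new $g_j$ is at least $Ac_1/8$ times the old $v_j$. We may thus assume
\begin{equation}\label{gain}
\tau_{j-1}/\tau_j\in\N,\qquad\sum g_j=\infty,\qquad M_{j-1}\le(1+g_j/2)M_j .
\end{equation}

Define a decreasing function $a$ by $a(\tau)=\max\{s_{j-1},\theta_j\tau^{-n/2}\}$ on $[\tau_j,\tau_{j-1}]$, and $a(\tau)=s_0$ for $\tau\ge\tau_0$. Put $\beta=3\ell(3C_1a)$, where $C_1=C_1(n)\ge1$ is the constant in \eqref{env}. By \eqref{ellH}, \eqref{wake} and \eqref{E},
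\[
\int_{\tau_j}^{2\tau_{j-1}}\beta\le C\big(\theta_{j-1}\Psi(s_{j-1})+\theta_j\Psi(s_j)\big)^{2/n}+C\tau_{j-1}\to0.
\]
After discarding initial terms we therefore have $s_0\ge B$ and
\begin{equation}\label{beta}
\int_{\tau_j}^{2\tau_{j-1}}2\beta\le\frac14\quad(j\ge1),\qquad\text{hence}\quad2\beta(\tau)\le\frac1{2\tau}\quad(\tau\le2\tau_0).
\end{equation}
In particular $g_j\le1$ and $M_{j-1}\le2M_j$.

\emph{Step 2: the approximate problems.} We use a van der Corput sequence. Write $k=\sum_id_i2^{ni}$, identify each digit $d_i$ with a point of $\{0,1\}^n$, and set $\omega_k=\sum_i2^{-i-1}d_i\in[0,1)^n$. Any $2^{nl}$ consecutive terms lie in distinct dyadic cubes of side $2^{-l}$. So a cube of side $\rho$ contains at most $C(1+P\rho^n)$ of any $P$ consecutive terms.

Put $K_j=\min\{\lceil\theta_j/\theta_{j+1}\rceil,\tau_j/\tau_{j+1}\}$ and $\delta_j=\tau_j/K_j\ge\tau_{j+1}$. By \eqref{gain},
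\begin{equation}\label{Kj}
\theta_j/(1+g_{j+1}/2)\le K_j\theta_{j+1}\le2\theta_j .
\end{equation}
A \emph{cell} $Q$ of generation $j$ has a centre $x_Q$, a time interval $(t_Q,t_Q+\tau_j]$ and a \emph{quota} $\theta_j$. The root has generation $0$ and $(x_Q,t_Q)=(0,0)$. The children of $Q$ have centres $x_Q+\sqrt{\tau_j}\,\omega_k$ and initial times $t_Q+k\delta_j$, for $0\le k<K_j$. Cells of one generation have disjoint time intervals. All descendants of $Q$ have centres within $C\sqrt{\tau_j}$ of $x_Q$.

Fix $J$ and call the cells of generation $J$ \emph{leaves}. The \emph{age} of a leaf $L$ is $t-t_L$. Each leaf carries a function $z_L$, initially zero. Let $z_Q$ be the sum of $z_L$ over the leaves in $Q$, let $m_Q(t)=\int z_Q(t)\dd x$, and let $z=z^J$ be the sum over all leaves. At age $\tau_J$ the leaf $L$ is \emph{born}, provided that each of its proper ancestors has mass below its quota just before that time. At birth we set $z_L=\theta_JG(\cdot-x_L,\tau_J)$. A leaf which is not born then remains zero. Between births, with $V=V(z)$, we solve
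\begin{gather*}
\partial_tz_L-\Delta z_L=V_Lz_L,\qquad V_L=\varrho\min\{V,\beta(t-t_L)\},\\
\varrho=\min\Big\{2,\ \frac{Vz}{\sum_Lz_L\min\{V,\beta(t-t_L)\}}\Big\}\in[1,2].
\end{gather*}
The right sides are Lipschitz on bounded subsets of the nonnegative orthant and have linear growth. So this finite system has a nonnegative solution in $L^1\cap L^\infty$ up to time $2\tau_0$. All masses increase with time.

\emph{Step 3: upper bounds.} We claim that for $Q$ of generation $j$, with $\tau_{-1}=\tau_0$,
\begin{equation}\label{mass}
m_Q(t)\le9\theta_j\qquad\text{for }t\le t_Q+2\tau_{j-1}.
\end{equation}
By \eqref{beta}, the mass of a leaf at most doubles while its age runs through $[\tau_i,2\tau_{i-1}]$. This proves the case $j=J$, and we use downward induction. Let $t_*\le t$ be the last birth time in $Q$. Then $m_Q(t_*)\le2\theta_j$. For $j<i<J$, the leaves of age at most $\tau_i$ at time $t_*$ lie in two cells of generation $i$, so their mass is then at most $18\theta_i$. A leaf of age at least $\tau_{i+1}$ at time $t_*$ grows by a factor of at most $2^{i-j+2}$ up to time $t$. Hence, for large $N$,
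\[
m_Q(t)\le8\theta_j+18\sum_{i>j}2^{i-j+2}\theta_i\le9\theta_j .
\]

Next, a leaf of age $\tau$ satisfies
\begin{equation}\label{point}
z_L(x,t)\le C_n\,m_L(t)\,\tau^{-n/2}e^{-|x-x_L|/\sqrt\tau}.
\end{equation}
To see this, let $|\xi|^2=n/\tau$ and $\mathcal E=\int(\cosh(\xi\cdot(x-x_L))-1)z_L\dd x$. At age $\tau'\le\tau$, \eqref{beta} gives $\mathcal E'\le|\xi|^2(\mathcal E+m_L)+\mathcal E/(2\tau')$. At birth, $\mathcal E\le C\theta_J\tau_J/\tau$. So $\mathcal E\le Cm_L(t)$, and $\int e^{|x-x_L|/\sqrt\tau}z_L\le Cm_L(t)$ at all these ages. If $\tau\ge2\tau_J$, then \eqref{point} follows from $z_L(t)\le\sqrt2\,S(\tau/2)z_L(t-\tau/2)$. Otherwise it follows from $z_L(t)\le\sqrt2\,\theta_JG(\cdot-x_L,\tau)$.

Fix $t$ and group the leaves by age, using \eqref{Kj}--\eqref{point}.
\begin{itemize}[leftmargin=1.5em]
\item Leaves of age at least $\tau_0$ have sum at most $Cs_0$.
\item Leaves with ages in $[\tau_{j+1},\delta_j)$ lie in at most three cells of generation $j+1$. They have mass at most $C\theta_{j+1}$, and those of age at least $\tau$ have sum at most $C\theta_{j+1}\tau^{-n/2}$.
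\item Let $\tau=2^k\delta_j<\tau_j$ with $k\ge0$. Leaves with ages in $[\tau,\min\{2\tau,\tau_j\})$ lie in $C\tau/\delta_j$ cells of generation $j+1$, which form a bounded number of runs of consecutive siblings. They have mass at most $CM_j\tau$. A cube of side $\sqrt\tau$ contains at most $C(1+(\tau/\delta_j)(\tau/\tau_j)^{n/2})$ of the centres of these cells. So their sum is at most $C(\theta_{j+1}\tau^{-n/2}+s_j\tau/\tau_j)$.
\end{itemize}
These constants depend only on $n$. Summing geometric series gives
\begin{equation}\label{env}
\sum_{t-t_L\ge\tau}z_L\le C_1a(\tau).
\end{equation}
At any point, the leaves with $2C_1a(t-t_L)<z$ thus carry at most half of $z$. The others have $\beta(t-t_L)\ge V$ by \eqref{V}. So the truncation of $\varrho$ at $2$ has no effect, and $z_t-\Delta z=F(z)$ between births.

Now add the groups in order of decreasing age. Convexity, \eqref{env} and $q_+<\infty$ give
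\begin{equation}\label{orlicz}
\int\big(\Phi(z(t))-\Phi(C_1s_i)\big)_+\dd x\le C\sum_{j\ge i}\Big(\theta_{j+1}\Psi(s_{j+1})+M_j\sum_{\tau=2^k\delta_j<\tau_j}\tau\,\Psi(a(\tau))\Big).
\end{equation}
If $\theta_j/\theta_{j+1}$ is bounded, the inner sum has a bounded number of terms, each with $a(\tau)\le Cs_j$. If $q_->p^*$, then $\Psi(a(\tau))\le\Psi(s_j)+C(\tau_{j+1}/\tau)^{1+\gamma}\Psi(s_{j+1})$ for some $\gamma>0$, and $M_j\tau_{j+1}\le2\theta_{j+1}$. In both cases the right side of \eqref{orlicz} is at most $C\sum_{j\ge i}\theta_j\Psi(s_j)$. This tends to zero as $i\to\infty$, uniformly in $t$ and $J$.

\emph{Step 4: the injected mass tends to zero.} Call a cell \emph{used} if one of its leaves is born, and \emph{full} if it has reached its quota by the end of its time interval. Let $Q$ be full, of generation $j\ge1$. By \eqref{point}, at time $t_Q+\tau_j$ it has mass at least $\theta_j/2$ within $C\sqrt{\tau_j}$ of $x_Q$. For $\tau=t-t_Q\ge2\tau_j$ it follows that $z_Q\ge c\theta_j\tau^{-n/2}$ where $|x-x_Q|\le\sqrt\tau$. The leaves of $Q$ have $V_L\ge\min\{V,\beta(\tau)\}$. By \eqref{V},
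\[
m_Q'(t)\ge c_1\theta_j\ell(c_1\theta_j\tau^{-n/2}),\qquad c_1=c_1(n,c_0).
\]
So $Q$ gains mass at least $g_j\theta_j$ between the times $t_Q+2\tau_j$ and $t_Q+\tau_{j-1}/4$.

If all children of a cell are full, at least half of them complete this gain within their parent's interval. By \eqref{Kj} the parent is then full. So a cell $Q$ which is not full starts a descending chain of cells which are not full, ending in a leaf which is not born. The ancestor which prevented that birth is full, and hence is a proper ancestor $Q'$ of $Q$. In particular the root is full:
\begin{equation}\label{root}
\|z^J(\tau_0)\|_1\ge\theta_0 .
\end{equation}
Moreover, no cell in $Q'$ that begins after the interval of $Q$ is used.

Let $n_j$ be the number of full cells of generation $j$. By the last observation, each cell has at most one used child which is not full, and generation $j$ has at most $\sum_{i<j}n_i$ used cells which are not full. By \eqref{mass} and (P1) a full cell which is not a leaf has at least three used children, so $n_{j+1}\ge2n_j$. Hence generation $j$ has at most $2n_j$ used cells. By \eqref{mass}, $n_j\theta_j\le18n_i\theta_i$ for $i\le j$.

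The gains of generation $i$ occur while the leaves concerned have ages in $(\tau_i,\tau_{i-1}/4]$, and these ranges are disjoint. So $\sum_{i=1}^Jg_in_i\theta_i\le9\theta_0$ by \eqref{mass}. Therefore, for $1\le j\le J$,
\begin{equation}\label{vanish}
n_j\theta_j\le\eps_j:=\frac{162\,\theta_0}{g_1+\dots+g_j},\qquad\text{and }\eps_j\to0.
\end{equation}
The total mass injected at births is $n_J\theta_J\le\eps_J$.

\emph{Step 5: passage to the limit.} We have $\|z^J(t)-\G F(z^J)(t)\|_1\le\eps_J$ and $\iint F(z^J)\le9\theta_0$. On $\{z^J>2C_1s_j\}$, the leaves of age below $\tau_j$ carry at least half of $z^J$, by \eqref{env}. They have the largest rates $V_L$, so they receive at least half of $F(z^J)$. By \eqref{mass} and \eqref{vanish},
\[
\iint_{z^J>2C_1s_j}F(z^J)\le2\sum_Lm_L(t_L+\tau_j)\le36\,\eps_j ,
\]
the set being empty if $j\ge J$. Thus the functions $F(z^J)$ are uniformly integrable. They are also tight, by \eqref{point} and the bound $F(z)\le C_jz$ for $z\le2C_1s_j$.

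Since $\G$ is compact from $L^1$ to $L^1_{\rm loc}$, a subsequence of $z^J$ converges a.e.\ to some $z\ge0$. By Vitali's theorem $F(z^J)\to F(z)$ in $L^1$. So $z=\G F(z)\in C([0,2\tau_0],L^1)$, and $z^J(t)\to z(t)$ in $L^1$ uniformly in $t$. Hence $z(0)=0$, and \eqref{orlicz} and \eqref{root} hold for $z$. For each $\lambda$ the function $\min\{z,\lambda\}$ is continuous into $\MP$. By \eqref{orlicz} and $q_+<\infty$, it converges to $z$ in $\MP$ as $\lambda\to\infty$, uniformly in $t$. So $z\in C([0,2\tau_0],\MP)$.

Returning to the original time, we have a mild solution $u\ge\bar u$ which equals $\bar u$ up to time $T-2\tau_0$ and differs from it at time $T-\tau_0$. Since $\tau_0$ can be arbitrarily small, there are infinitely many such solutions.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
Sufficiency is Theorem B, since \eqref{U} implies \eqref{E}. The necessity of \eqref{E} is Theorem A(b), and this completes (a). It remains to verify (P1)--(P4) when \eqref{E} holds and the condition in (b) or (c) fails.

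(b) Suppose that \eqref{U} fails, so that $H$ is unbounded. Define $\xi_i$ by $H(\xi_i)=2^i$, and put $\kappa_i=(2^{in/2}/\Psi(\xi_i))^\nu$. The integral in \eqref{U} over $(\xi_i,\xi_{i+1})$, with $K=1$, is at most $C\kappa_i$. So $A_i=\sum_{l\le i}\kappa_l\to\infty$. The numbers $b_i=(2^{-i}\kappa_i/A_i)^{n/2}$ satisfy
\[
\sum b_i^{2/n}H(\xi_i)=\sum\frac{\kappa_i}{A_i}=\infty,\qquad\sum b_i\Psi(\xi_i)=\sum\frac{\kappa_i}{A_i^{n/2}}<\infty .
\]
Let $R$ be large and $\theta_j=R^{-j}$. Let $\zeta_j$ be the largest $\xi_i$ with $\theta_j\le b_i<R\theta_j$, or $1$ if there is none. Then $\sum\theta_j^{2/n}H(\zeta_j)=\infty$ and $\sum\theta_j\Psi(\zeta_j)<\infty$. Put
\[
s_j=\max_{i\le j}R^{(j-i)/\nu}\zeta_i,\qquad\tau_j=(\theta_j/s_j)^{2/n}.
\]
Then (P1) and (P4) hold, and $M_j=\theta_j^{1-2/n}s_j^{2/n}$ is increasing. Since $v_j\ge\frac2n\theta_j^{2/n}(H(s_j)-H(s_{j-1}))$, summation by parts gives $\sum v_j=\infty$, which proves (P2). For $q\in(q_+,1+\nu)$,
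\[
\theta_j\Psi(s_j)\le C\sum_{i\le j}R^{-(j-i)(1-(q-1)/\nu)}\theta_i\Psi(\zeta_i),
\]
and (P3) follows.

(c) Suppose that there is a cascade. By Lemma \ref{relax} we may take its indices as far apart as we please. List its heights $2^i$ as $\xi_0<\xi_1<\cdots$, and its radii as $r_0,r_1,\dots$. Define $\tilde r_j\ge r_j$ by
\[
\tilde r_j^{\,n}\xi_j^{p^*}=\sup_{l\ge j}r_l^n\xi_l^{p^*}.
\]
Since $q_->p^*$, we have $\sum_{j\le l}\Phi(\xi_j)\xi_j^{-p^*}\le C\Phi(\xi_l)\xi_l^{-p^*}$. Hence $\sum\tilde r_j^{\,n}\Phi(\xi_j)<\infty$. Moreover
\[
\xi_{j-1}\tilde r_{j-1}^{\,n-2}\le\xi_j\tilde r_j^{\,n-2}\exp\big(\tilde r_j^{\,2}\ell(\xi_j)\big).
\]
If $\tilde r_{j-1}=r_{j-1}$, this follows from Definition \ref{cascade}. Otherwise $\tilde r^{\,n}\xi^{p^*}$ is the same at $j-1$ and $j$, and it follows from $p^*(n-2)/n<1$.

Take $\tau_j=\tilde r_j^{\,2}$ and $s_j=2^{n/2}\xi_j$. Then $\theta_j/\theta_{j-1}\le(\xi_{j-1}/\xi_j)^{2/n}$, which gives (P1). Also $v_j\ge\tau_j\ell(\xi_j)$, and $\tau_j\ell(\xi_j)$ is bounded by \eqref{reg}. So (P2) holds. Conditions (P3) and (P4) are clear.
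\end{proof}

\subsection{Proof of Corollary C}

\begin{proof}
(i) If $f\gtrsim s^p$ with $p>\ps$, then \eqref{E} and \eqref{ellH} give $\Phi\gtrsim s^{n(p-1)/2}$, and $n(p-1)/2>\ps$. The claim now follows from Theorem A(b) and Theorem B(i), (iii).

(ii) A critical $\Phi_c$ satisfies $\Phi_c\gtrsim\Phi_f$ by Theorem A(b). If $\Phi_c\not\lesssim\Phi_f$, there are $s_k\uparrow\infty$ with $\Phi_c(s_k)>k^n\Phi_f(\xi_k)$, where $\xi_k=ks_k$. Take an $N$-function with $\Phi'=k^nH(\xi_k)^{n/2}$ on $(\xi_{k-1},\xi_k)$ for $k\ge2$. Then $\Phi(ks_k)<\Phi_c(s_k)$, so $\Phi\not\gtrsim\Phi_c$. On the other hand $\Phi(2s)\ge s\Phi'(s)$, so the integral in \eqref{U} over $(\xi_{k-1},\xi_k)$, with $K=2$, is at most $k^{-n\nu}$. By Theorem B(ii) the problem is unconditionally well-posed in $\MP$, a contradiction.

For the powers in question, Section \ref{logs} with $m=0$ gives an $N$-function $\Phi\approx\Phi_f$ for which unconditional well-posedness fails. So there is no critical $N$-function.
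\end{proof}

\section{Applications}

\subsection{Nonlinearities Growing Faster than Polynomially}

Corollary C(i) applies to every $f$ satisfying {\bf(C)} and $\boldsymbol{(\Lambda)}$ which grows faster than all powers, however irregularly. Under the growth assumption {\bf(G)} of \cite{FHL} one has $f^k\approx f$ for all $k>0$ \cite[Lemma 6.1]{FHL}. Since $H\le C\ell$, it follows from \eqref{ellH} that $\Phi_f\approx f$. Thus $\Phi\gtrsim f$ is necessary and sufficient for unconditional well-posedness. The hypotheses $|f(u)|\le Cf(|u|)$ and $\Phi\gtrsim f^r$ near zero in \cite[Theorem C(a)(ii)]{FHL} can therefore be dropped.

If instead $f(s)=\exp(\log^2s)$ for large $s$, then {\bf(G)} fails. In this case $\Phi_f\approx f^{n/2}$, so the critical function depends on the dimension.

\subsection{A Series Test for Cascades}

\begin{prop}\label{series}
Let $n\ge3$ and $1<q_-\le q_+<\infty$, and assume \eqref{E}. Suppose that $\Psi_i/\ell_i$ is comparable to a positive increasing sequence, and put $A_i=\sum_{l\le i}2^{-\nu l}\ell(2^l)$. Then a cascade exists if and only if
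\[
A_i\to\infty\qquad\text{and}\qquad\sum_i2^{-i\ps}\,\Phi(2^i)\,A_i^{-n/2}<\infty .
\]
\end{prop}

\begin{proof}
The $i$th term of the series is $(\Psi_i/\ell_i)h_iA_i^{-n/2}$. If both conditions hold, then $v_i=h_i/A_i\to0$ by \eqref{reg}, and \eqref{relaxed} holds with $M_i=A_i^{-1/\nu}$.

Conversely, take a cascade, with $M_i$ and $v_i$ as in Lemma \ref{relax}. Then $\sum M_iv_i<\infty$, so $\liminf M_i=0$. For consecutive indices $i<j$ in $E$, the inequality $M_i\le e^{v_j}M_j$ and the boundedness of $v_j$ give
\[
M_j^{-\nu}-M_i^{-\nu}\le\nu h_j,\qquad M_i-M_j\le CM_jv_j .
\]
By the first inequality $M_i^{-\nu}\le CA_i$, so $A_i\to\infty$. By the second, for all large $k$,
\[
\sum_{l\in E,\,l>k}M_lv_l\ge cA_k^{-1/\nu}\ge c\sum_{l>k}h_lA_l^{-n/2}.
\]
Summing by parts against the increasing sequence shows that the series converges.
\end{proof}

\subsection{Power and Log-Corrected Power Nonlinearities}\label{logs}

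Let $f(u)=|u|^{p-1}u\log^m(1+|u|)$ with $p\ge p^*$ and $m\ge0$. Let $\Phi$ be an $N$-function equal to $s^{q_c}\log^rs$ for large $s$, where $q_c=n(p-1)/2$. Condition \eqref{fhl} holds exactly when $r>n(m+1)/2$.

Here $H(s)$ is comparable to $\log^{m+1}s$ if $p=p^*$, and to $s^{p-p^*}\log^ms$ if $p>p^*$. For $n\ge3$, the numbers $q_c-\ps$ and $p-\ps$ have the same sign. If $p=\ps$, then $A_i$ is comparable to $i^{m+1}$. Theorem C and Proposition \ref{series} give the following necessary and sufficient conditions, where $\ps=\infty$ for $n\le2$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\text{classically well-posed}&\text{unconditionally well-posed}\\\hline
p=p^*,\ n\le2&r\ge\frac n2(m+1)&r\ge\frac n2(m+1)\\
p>p^*,\ n\le2&r\ge\frac n2m&r\ge\frac n2m\\\hline
p=p^*,\ n\ge3&r\ge\frac n2(m+1)&r>\frac n2(m+1)\\
p^*<p<\ps,\ n\ge3&r\ge\frac n2m&r>\frac n2(m+1)-1\\
p=\ps&r\ge\frac n2m&r\ge\frac n2(m+1)-1\\
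p>\ps&r\ge\frac n2m&r\ge\frac n2m
\end{array}
\]
For example, take $m=0$ and $p=p^*$. In the endpoint space $L\log^{n/2}L$ of \cite{Mi}, with $\Phi$ modified near zero to be an $N$-function, mild solutions are unique if and only if $n\le2$.

\end{document}
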